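\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\md}{m_{\mathrm{diag}}}
\newcommand{\ep}{\epsilon_+}

\begin{document}

\title[The Blomer--Kala bounds]{A short proof of the Blomer--Kala bounds for diagonal universal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Kala bounded the least rank of a diagonal universal form over $\Q(\sqrt D)$ from both sides by sums of partial quotients. We derive their theorem from one elementary lemma about lattice points on a line. The argument avoids a gap in the original proof, and it lowers the threshold $D^{1/8+\varepsilon}$ in the lower bound to any positive power of $D$.
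\end{abstract}

\maketitle

\section{Introduction}

Lagrange's four square theorem has an analogue with three squares over $\Q(\sqrt5)$, found by Maa{\ss} \cite{Ma}. By a theorem of Siegel \cite{Si}, every other real quadratic field contains totally positive integers that are not sums of integral squares. One therefore allows coefficients and asks how many variables are needed. Kim \cite{Ki} showed that eight suffice over $\Q(\sqrt{n^2-1})$ for squarefree $n^2-1$, and Blomer and Kala \cite{BK} gave bounds for all real quadratic fields in terms of continued fractions. Our purpose is to give a simpler proof of these bounds. For further background see the survey \cite{Ka}.

Let $D>1$ be squarefree, and let $K=\Q(\sqrt D)$ have discriminant $\Delta$ and ring of integers $\co_K=\Z[\omega_D]$, where $\omega_D=(1+\sqrt D)/2$ if $D\equiv1\pmod 4$ and $\omega_D=\sqrt D$ otherwise. Write $\co_K^+$ for the set of totally positive integers. A form $a_1x_1^2+\dots+a_mx_m^2$ with $a_j\in\co_K^+$ is \emph{universal} if it represents every element of $\co_K^+$ over $\co_K$. The least possible $m$ is denoted by $\md(D)$.

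Let $\omega_D=[u_0,\overline{u_1,\dots,u_s}]$ with $s$ minimal. Put $\kappa=1$ for even $s$ and $\kappa=2$ for odd $s$, and define
\[
I=\{1,3,\dots,\kappa s-1\},\qquad M_D=\sum_{i\in I}u_i,\qquad M_D(Y)=\sum_{i\in I,\ u_i\ge Y}u_i,
\]
as well as $M^*_{D,\varepsilon}=M_D(D^{1/8+\varepsilon})$.\footnote{For odd $s$ the set $I$ is a complete residue system modulo $s$, so $M_D=u_1+\dots+u_s$. In \cite{BK} the term $u_s$ is written as $2u_0$ or $2u_0-1$. As $u_s\ge u_0$, applying the threshold to $u_0$ instead of $u_s$ can only decrease $M^*_{D,\varepsilon}$.} The following is \cite[Theorem 1]{BK}.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that for all squarefree $D>1$,
\[
\max\left(\frac{M_D}{\kappa s},\,C_\varepsilon M^*_{D,\varepsilon}\right)\le \md(D)\le 8M_D .
\]
\end{theorem}

The difficult part is the bound by $M^*_{D,\varepsilon}$. We obtain it in a stronger form.

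\begin{theorem}\label{strong}
For every $\eta>0$ there is $c_\eta>0$ such that $\md(D)\ge c_\eta M_D(D^\eta)$ for all squarefree $D>1$.
\end{theorem}

Theorem \ref{main} follows from Theorems \ref{upper} and \ref{first} below together with the case $\eta=1/8$ of Theorem \ref{strong}. In particular, $C_\varepsilon$ can be taken independent of $\varepsilon$.

For the two easier inequalities we use known ideas, which we include with proofs. The upper bound rests on writing a totally positive integer in terms of two neighbouring indecomposables, as in Hejda and Kala \cite{HK}; Kominers \cite[Section 4]{Ko} argues in this way when $M_D=1$. The bound $M_D/\kappa s$ comes from the short vector argument of Kala and Tinkov\'a \cite[Sections 3 and 7.3]{KT}, which builds on work of Yatsyna \cite{Ya}. That argument treats one partial quotient at a time.

The new part is the proof of Theorem \ref{strong}. The only earlier treatment of $M^*_{D,\varepsilon}$ that we know is in \cite{BK}. It computes the norms of semi-convergents as values of a quadratic polynomial, counts the roots of this polynomial modulo prime powers case by case, and proves an asymptotic formula for its power-free values. Its last step uses fourth-power-free norms where squarefree norms are needed, and with squarefree norms the method only reaches the threshold $D^{1/4+\varepsilon}$ (see the concluding remarks). We do not look for power-free values at all. We show instead that many indecomposables have \emph{the same prime ideal divisors} as some coefficient of the form, and for this a union bound over small primes is the only sieve required.

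We use neither the classification of indecomposables \cite{DS} nor that of elements of small norm, and we make no case distinction on $D$ modulo $4$. Apart from basic facts on ideals and continued fractions, the inputs are the four square theorem, the divisor bound $\tau(n)\ll_\delta n^\delta$ for $\delta>0$, and the estimates $\pi(Y)=o(Y)$ and $\sum_p p^{-2}=0.452\ldots$ for the primes.

\section{Preparation: Edges}

\subsection{Basic notation}
We write $\alpha'$ for the conjugate of $\alpha\in K$ and $N\alpha=\alpha\alpha'$. If $\alpha\in\co_K$, then $(\alpha-\alpha')/\sqrt\Delta\in\Z$. Two elements $\alpha,\beta\in\co_K$ form a $\Z$-basis exactly when $\alpha\beta'-\alpha'\beta=\pm\sqrt\Delta$. An element of $\co_K^+$ is \emph{indecomposable} if it is not a sum of two elements of $\co_K^+$.

Let $p_i/q_i$ be the convergents of $\omega_D$, and put $\alpha_{-1}=1$ and $\alpha_i=p_i-q_i\omega_D'$. The usual properties of convergents \cite{Pe} say that $1=\alpha_{-1}<\alpha_0<\alpha_1<\cdots$ and
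\begin{equation}\label{cf}
\alpha_{i+1}=u_{i+1}\alpha_i+\alpha_{i-1},\qquad (-1)^{i+1}\alpha_i'>0,\qquad \alpha_i\alpha_{i-1}'-\alpha_i'\alpha_{i-1}=(-1)^i\sqrt\Delta
\end{equation}
for $i\ge0$. The group of totally positive units is generated by $\ep=\alpha_{\kappa s-1}$.

\subsection{Estimates}
For $\lambda\in\co_K$ with $\lambda>0>\lambda'$ define
\[
\ell_\lambda(\alpha)=\frac{\lambda\alpha-\lambda'\alpha'}{\sqrt\Delta},\qquad
E(\lambda)=\{\sigma\in\co_K^+\mid \ell_\lambda(\sigma)=1\},\qquad
w(\lambda)=\frac{\sqrt\Delta}{|N\lambda|}.
\]
The linear form $\ell_\lambda\colon\co_K\to\Z$ is positive on $\co_K^+$, and it determines $\lambda$ because the trace pairing is nondegenerate. We think of $E(\lambda)$ as an edge of the convex hull of $\co_K^+$ (cf.\ \cite{KM}), and of $w(\lambda)$ as its approximate length.

\begin{lemma}\label{edge}
Suppose that $E(\lambda)$ contains an element $\sigma$.

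{\rm a)} The elements $\sigma,\lambda'$ form a $\Z$-basis of $\co_K$, and $E(\lambda)=\{\sigma+r\lambda'\mid r\in\Z\cap J\}$ for an open interval $J$ of length $w(\lambda)$. Moreover, $|N(\lambda\sigma)|\le\Delta/4\le D$.

{\rm b)} A nonzero ideal $\mathfrak a\subseteq\co_K$ contains at most $w(\lambda)/N\mathfrak a+1$ elements of $E(\lambda)$.

{\rm c)} Every totally positive divisor of $\sigma$ is indecomposable.

{\rm d)} For each $a\in\co_K^+$, at most two elements of $E(\lambda)$ have the form $ax^2$ with $x\in\co_K$.
\end{lemma}

\begin{proof}
a) The equation $\ell_\lambda(\sigma)=1$ is the criterion for $\sigma,\lambda'$ to be a basis. Since $\ell_\lambda(\lambda')=0$, the solutions of $\ell_\lambda(\gamma)=1$ in $\co_K$ are $\gamma=\sigma+r\lambda'$ with $r\in\Z$. They satisfy $\lambda'\gamma'=\lambda\gamma-\sqrt\Delta$, so $\gamma$ is totally positive exactly when $\lambda\gamma=\lambda\sigma+rN\lambda$ lies in $(0,\sqrt\Delta)$. This defines $J$, and it also gives $|N(\lambda\sigma)|=\lambda\sigma(\sqrt\Delta-\lambda\sigma)\le\Delta/4$.

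b) We may assume that $\sigma\in\mathfrak a$. Then $\lambda'$ generates the additive group $\co_K/\mathfrak a$ of order $N\mathfrak a$, so $\sigma+r\lambda'\in\mathfrak a$ exactly when $N\mathfrak a\mid r$.

c) If $\sigma=(\beta_1+\beta_2)\gamma$ with $\beta_1,\beta_2,\gamma\in\co_K^+$, then $1=\ell_\lambda(\beta_1\gamma)+\ell_\lambda(\beta_2\gamma)\ge2$, which is absurd.

d) The symmetric bilinear form $(x,y)\mapsto\ell_\lambda(axy)$ on $\co_K\cong\Z^2$ is integer-valued and positive definite. By the Cauchy--Schwarz inequality, two vectors $x\ne\pm y$ of length $1$ are orthogonal. So there are at most two such vectors up to sign.
\end{proof}

For $i\in I$ put $\lambda_i=-\alpha_{i-1}'$, so that $\lambda_i>0>\lambda_i'$. By \eqref{cf}, the progression
\begin{equation}\label{progression}
\alpha_{i-2}+r\alpha_{i-1}=\alpha_{i-2}-r\lambda_i',\qquad r=0,1,\dots,u_i,
\end{equation}
joins the totally positive elements $\alpha_{i-2}$ and $\alpha_i$, and $\ell_{\lambda_i}$ equals $1$ on it. It therefore lies in $E(\lambda_i)$, and we get
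\begin{equation}\label{length}
u_i<\#E(\lambda_i),\qquad u_i<w(\lambda_i).
\end{equation}
The $\lambda_i$ are distinct modulo totally positive units, since the numbers $-\lambda_i'=\alpha_{i-1}$ are distinct and lie strictly between $1$ and $\ep$.

\section{Upper bound}

Join the progressions \eqref{progression} for $i\in I$ end to end, listing common endpoints once. This gives a sequence $1=\beta_0,\beta_1,\dots,\beta_{M_D}=\ep$, which we extend to all $j\in\Z$ by $\beta_{j+M_D}=\ep\beta_j$. By Lemma \ref{edge}a), any two consecutive terms form a $\Z$-basis of $\co_K$.

\begin{theorem}\label{upper}
The following form in $8M_D$ variables is universal:
\[
\sum_{j=0}^{2M_D-1}\beta_j\,(x_{j,1}^2+x_{j,2}^2+x_{j,3}^2+x_{j,4}^2).
\]
\end{theorem}

\begin{proof}
Let $\gamma\in\co_K^+$. The ratio $\beta_j/\beta_j'$ tends to $0$ as $j\to-\infty$ and to $\infty$ as $j\to\infty$, so for some $j$ we have
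\[
\beta_j/\beta_j'\le\gamma/\gamma'<\beta_{j+1}/\beta_{j+1}'.
\]
The vector $(\gamma,\gamma')$ then lies in the cone spanned by $(\beta_j,\beta_j')$ and $(\beta_{j+1},\beta_{j+1}')$. Hence the integers $c,d$ with $\gamma=c\beta_j+d\beta_{j+1}$ are nonnegative, and each is a sum of four squares. Up to even powers of $\ep$, which can be absorbed into the variables, $\beta_j$ and $\beta_{j+1}$ are the coefficients of two different blocks of the form. These two blocks represent $\gamma$.
\end{proof}

\section{Lower bound}

Fix a universal form $a_1x_1^2+\dots+a_mx_m^2$. Its nonzero terms are totally positive, so
\begin{equation}\label{single}
\text{every indecomposable equals $a_jx^2$ for some $j$ and some $x\in\co_K$.}
\end{equation}
A single edge gives the first lower bound.

\begin{theorem}\label{first}
We have $m>M_D/\kappa s$.
\end{theorem}

\begin{proof}
By \eqref{length}, \eqref{single} and parts c), d) of Lemma \ref{edge}, we have $u_i<\#E(\lambda_i)\le2m$. Sum this over the $\kappa s/2$ indices $i\in I$.
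\end{proof}

For the second bound we use all long edges together. We discard the points divisible by the square of a small prime ideal or by the square of a non-unit of negative norm, and show that each coefficient $a_j$ accounts for boundedly many of the others.

\begin{proof}[Proof of Theorem \ref{strong}]
Decreasing $\eta$ strengthens the claim, so let $\eta\le1/6$ and put $Y=D^\eta$. Since $m\ge1$, we may assume that $D$ is large in terms of $\eta$.

Consider all $\lambda\in\co_K$ with $\lambda>0>\lambda'$, $E(\lambda)\ne\emptyset$ and $w(\lambda)\ge Y$. These conditions are invariant under multiplication by totally positive units; let $\cL$ be a set of representatives. Its elements generate distinct ideals of bounded norm, so $\cL$ is finite. With $W=\sum_{\lambda\in\cL}w(\lambda)$ we have $\#\cL\le W/Y$, and \eqref{length} gives $M_D(Y)\le W$. We will show that $W\le13\cdot2^{1/\eta}m$.

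By a \emph{pair} we mean $(\lambda,\sigma)$ with $\lambda\in\cL$ and $\sigma,\sigma\pm\lambda'\in E(\lambda)$. By Lemma \ref{edge}a), each $\lambda\in\cL$ occurs in at least $w(\lambda)-3$ pairs. \emph{A pair is determined by the ideal $(\sigma)$.} Indeed, let $(\mu,e\sigma)$ also be a pair, where $e$ is a unit, necessarily totally positive. Then $\ell_{\mu e}(\sigma)=1$ and $\ell_{\mu e}(\sigma\pm\lambda')\ge1$, so $\ell_{\mu e}(\lambda')=0$. Thus $\ell_{\mu e}$ and $\ell_\lambda$ agree on a basis. This gives $\mu e=\lambda$, whence $\mu=\lambda$ and $e=1$.

\medskip

\emph{Step 1: Small primes.} Discard the pairs with $\sigma\in\mathfrak p^2$ for some prime ideal $\mathfrak p$ of norm at most $Y$. At most two prime ideals lie above each rational prime, so by Lemma \ref{edge}b) a given $\lambda$ loses at most
\[
\sum_{p\le Y}2\left(\frac{w(\lambda)}{p^2}+1\right)\le0.91\,w(\lambda)+2\pi(Y)
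\]
pairs. As $w(\lambda)\ge Y$ and $2\pi(Y)+3=o(Y)$, at least $W/12$ pairs remain in total.

\medskip

\emph{Step 2: Negative norms.} Of the remaining pairs, discard those with $x^2\mid\sigma$ for some $x\in\co_K$ with $Nx<-1$. We first count the possible products $\theta=\lambda\sigma$ of such pairs.

Step 1 forces $|Nx|>Y$. Choose the sign of $x$ so that $x>0>x'$, and write $\theta=\nu x^2$. Then $\nu\in\co_K$ and $\nu>0>\nu'$, and the equation $\theta-\theta'=\sqrt\Delta$ can be read in two more ways:
\[
\nu x\in E(x),\qquad x^2\in E(\nu).
\]
By Lemma \ref{edge}a),
\[
w(\nu)\,w(x)^2=\frac{\Delta^{3/2}}{|N\theta|}\ge4\sqrt\Delta\ge Y^3,
\]
so $w(x)\ge Y$ or $w(\nu)\ge Y$. After replacing $(\nu,x)$ by $(\nu\ep^{-2k},x\ep^k)$ for a suitable $k\in\Z$, we thus have $x\in\cL$ or $\nu\in\cL\cup\ep\cL$. For a given $x$, Lemma \ref{edge}b) with $\mathfrak a=(x)$ leaves at most $w(x)/Y+1$ choices for $\nu x$. For a given $\nu$, Lemma \ref{edge}d) leaves at most two choices for $x^2$. So the number of values of $\theta$ is at most
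\[
\sum_{x\in\cL}\left(\frac{w(x)}{Y}+1\right)+4\,\#\cL\le\frac{6W}{Y}.
\]
Given $\theta$, the pair is determined by the ideal divisor $(\lambda)$ of $(\theta)$. Since $|N\theta|\le D$, there are at most $\tau(|N\theta|)^2\ll_\eta Y^{1/2}$ such divisors. Hence we discard $O_\eta(WY^{-1/2})$ pairs, and at least $W/13$ survive.

\medskip

\emph{Step 3: Prime divisors.} Let $(\lambda,\sigma)$ be a surviving pair. Among the totally positive divisors of $\sigma$ having the same prime ideal divisors as $\sigma$, choose $\beta$ of least norm. By Lemma \ref{edge}c) and \eqref{single}, $\beta=a_jx^2$ for some $j$ and $x$. Step 2 excludes $Nx<-1$. If $Nx>1$, we may take $x$ totally positive, and then $a_jx$ contradicts the minimality of $\beta$. So $x$ is a unit, and $\sigma$ has the same prime ideal divisors as $a_j$.

For a given $j$, the ideal $(\sigma)$ is thus determined by its exponents at the prime ideals dividing $a_j$. At those of norm at most $Y$ the exponent is $1$, by Step 1. At the others, say $t$ in number, the exponents are positive integers with sum at most $1/\eta$, because $N\sigma\le D=Y^{1/\eta}$. This leaves at most $\binom{\lfloor1/\eta\rfloor}{t}\le2^{1/\eta}$ choices for $(\sigma)$, and hence for the pair. Summing over $j$ gives $W/13\le2^{1/\eta}m$.
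\end{proof}

\medskip

\textbf{Concluding remarks:}

(1) The proof of \cite[Theorem 14]{BK} asserts that the semi-convergents considered there must be represented by different terms of the form if their norms are fourth-power-free. However, $\sigma=ax^2$ only gives $(Nx)^2\mid N\sigma$. For example, $\omega_{17}=[2,\overline{1,1,3}]$, and the semi-convergents
\[
\alpha_1+\alpha_2=\Bigl(\frac{3+\sqrt{17}}2\Bigr)^2,\qquad \alpha_1+2\alpha_2=\Bigl(\frac{5+\sqrt{17}}2\Bigr)^2
\]
both have norm $4$ and are both represented by $x^2$. The assertion is correct for squarefree norms. But in that case the error term of \cite[Lemma 13]{BK} for a progression of length $u$ has size at least $\sqrt D/u$, which falls below the main term only when $u$ exceeds about $D^{1/4}$. Theorem \ref{strong} shows that the statement of \cite[Theorem 14]{BK} is nevertheless true.

\medskip

(2) The estimate $M_D\ll\sqrt\Delta(\log\Delta)^2$ of \cite[Theorem 2]{BK} also follows from \eqref{length}; compare \cite[Corollary 7]{BK}. The ideals $(\lambda_i)$ are distinct and have norm less than $\sqrt\Delta$, and there are at most $\tau(n)$ ideals of norm $n$. Therefore
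\[
M_D<\sqrt\Delta\sum_{n<\sqrt\Delta}\frac{\tau(n)}n\le\sqrt\Delta\,\bigl(1+\log\sqrt\Delta\bigr)^2 .
\]
The asymptotic formula for $u_1+\dots+u_s$ in \cite[Theorem 3]{BK} is a separate result, which we do not treat.

\end{document}
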